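\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}\newcommand{\T}{\mathbb T}\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}\newcommand{\HH}{\mathcal H}\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}\newcommand{\RR}{\mathcal R}\newcommand{\TT}{\mathcal T}
\newcommand{\h}{\mathfrak h}\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}\newcommand{\jd}{\langle\partial_x\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Modified scattering in harmonic traps]{Modified scattering in cigar-shaped harmonic traps down to the scaling threshold}
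\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic Schr\"odinger equation on $\R\times\R^d$ with a harmonic trap in the last $d$ variables. Hani and Thomann proved that small, very regular solutions follow the resonant system of the trap when the trap is isotropic and $d\le4$. We prove this modified scattering, and construct modified wave operators, for every Diophantine trap when $d\le4$ and for almost every trap in every dimension. In the free direction the data need slightly more than half a weight and half a derivative. In the trapped directions any positive regularity above the scaling exponent suffices, except for periodic traps with $d=3$, where we require one derivative. For isotropic traps with $d=2$ or $d=4$ the scaling exponent itself is reached, so no transverse derivative is needed in the physical dimension. Focusing counterexamples show that the weight and the scaling exponents cannot be lowered, and the Diophantine condition is necessary for our estimate.
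\end{abstract}
\maketitle

\section{Introduction}

This paper describes the large-time behavior of small solutions of
\begin{equation}\label{NLS}
(i\partial_t+\DD)U=\kappa_0|U|^2U,\qquad U(0)=U_0,\qquad (x,y)\in\R\times\R^d,
\end{equation}
where
\[
\DD=-\partial_x^2+\HH,\qquad \HH=\sum_{j=1}^d\big(-\partial_{y_j}^2+\omega_j^2y_j^2\big),\qquad \omega_j>0 .
\]
The equation is focusing for $\kappa_0=1$ and defocusing for $\kappa_0=-1$.

Only one direction disperses, so the cubic term is long range. For the isotropic trap and $d\le4$, Hani and Thomann \cite{HT} showed that small smooth solutions follow the resonant system of the trap on the time scale $\ln t$. We ask how much regularity this requires, and for which traps and dimensions it holds.

\subsection{Physical context}
For $d=2$, \eqref{NLS} models a Bose--Einstein condensate in an elongated trap; see \cite[Section 1.1]{HT}. The natural data are those with finite energy and variance, and the two transverse frequencies need not be equal. In this setting our results give the following.

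\begin{theorem}\label{thm0}
Let $d=2$ and assume that $\omega_1/\omega_2$ is not a Liouville number. If
$\|U_0\|_{H^1}+\||(x,y)|U_0\|_{L^2}$ is small, then \eqref{NLS} has a global solution $U$, and there are $c>0$ and a solution $G$ of the limit system \eqref{LS} below such that
\[
\|U(t)-e^{it\DD}G(\pi\ln t)\|_{L^2(\R^3)}\lesssim t^{-c},\qquad t\ge1 .
\]
If $\omega_1/\omega_2$ is rational, it is enough that $\jx^\beta U_0$ and $\jd^\beta U_0$ be small in $L^2$ for some $\beta>1/2$.
\end{theorem}

\subsection{Mathematical framework and results}
Let $(\phi_n)_{n\in\N^d}$ be the orthonormal Hermite basis, so that $\HH\phi_n=\lambda_n\phi_n$ with $\lambda_n=\sum_j\omega_j(2n_j+1)$. We write $g=\sum g_n\phi_n$. For $\mathbf n=(n^1,\dots,n^4)$ put
\[
\Omega=\lambda_{n^1}-\lambda_{n^2}+\lambda_{n^3}-\lambda_{n^4},\qquad
c_{\mathbf n}=\int_{\R^d}\phi_{n^1}\phi_{n^2}\phi_{n^3}\phi_{n^4}\,dy .
\]
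The resonant nonlinearity is
$\TT[g_1,g_2,g_3]=\sum_{\Omega=0}c_{\mathbf n}\,g_{1,n^1}\overline{g_{2,n^2}}\,g_{3,n^3}\,\phi_{n^4}$.
With $\widehat F(\xi)=\frac1{2\pi}\int e^{-ix\xi}F\,dx$, the limit system is
\begin{equation}\label{LS}
i\partial_\tau G=\kappa_0\RR[G,G,G],\qquad
\mathcal F_x\RR[G_1,G_2,G_3](\xi)=\TT[\widehat G_1(\xi),\widehat G_2(\xi),\widehat G_3(\xi)] .
\end{equation}
For $\omega=(1,1)$, $\TT$ is the nonlinearity of the continuous resonant equation \cite{FGH,GHT}.

Theorems 1.2 and 1.3 of \cite{HT} concern $\omega=(1,\dots,1)$, $d\le4$ and $N\ge8$. The data are small in a space $S^+$, which controls $\jx^2U_0$ in $L^2$, and both $xU_0$ and $(1-\partial_x^2)^4U_0$ in the Sobolev space $H^N$ attached to $\DD$. The conclusion is $U(t)-e^{it\DD}G(\pi\ln t)\to0$ in $H^N$. We know of no later improvement of these theorems. With two or more free directions, small solutions scatter linearly \cite{ACS}.

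More is known on $\R\times\T^d$, where the phenomenon was discovered by Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV}. Liu \cite{Liu} lowered the regularity there to $s>3d/2$ transverse derivatives, for $d\le4$. Nonresonant convolution potentials are treated in \cite{GPT}. Camps and Staffilani \cite{CS} treat Diophantine tori in all dimensions, at a regularity above $d/2$ that grows with the Diophantine exponent.

Our hypotheses on the trap are arithmetic. We call $\omega$ \emph{Diophantine} if there are $b_0,\tau_0>0$ such that
\begin{equation}\tag{D}\label{D}
k\in\Z^d,\quad k\cdot\omega\ne0\quad\Longrightarrow\quad|k\cdot\omega|\ge b_0|k|^{-\tau_0}.
\end{equation}
Exact resonances are allowed. In particular \eqref{D} holds for \emph{periodic} traps, those with all $\omega_i/\omega_j$ rational. The \emph{defect} $\rho=\rho(\omega)$ is the least number of frequencies that must be deleted so that the others split into two families, each linearly independent over $\Q$. One has $\rho\le\max(d-2,0)$, with equality for periodic traps and, if $d\ge3$, only for them. Almost every $\omega$ satisfies \eqref{D} and has $\rho=0$.

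Put $\|g\|_{\HH^s}=\|\HH^{s/2}g\|_{L^2}$ and
\[
\|F\|_{X^{\beta,\gamma,s}}^2=\|\jx^\beta\HH^{s/2}F\|_{L^2}^2+\|\jd^\gamma\HH^{s/2}F\|_{L^2}^2,\qquad
s_c=\max\Big(\frac d2-1,0\Big),\qquad s_0=\min(\rho,1).
\]
Our standing assumption is
\begin{equation}\tag{H}\label{H}
\begin{gathered}
\omega\text{ is Diophantine},\qquad\rho\le2,\qquad\beta,\gamma>\tfrac12,\qquad s\ge s_0,\\
\text{and either } s>s_c,\ \text{ or } s=s_c\text{ and }\omega\text{ is periodic}.
\end{gathered}
\end{equation}
The condition $\rho\le2$ holds for every trap if $d\le4$. The condition $s\ge s_0$ is a restriction only for periodic traps with $d=3$. For the isotropic trap, \eqref{H} allows $s=0$ if $d\le2$ and $s=1$ if $d=3,4$.

We fix $\frac12<\beta'<\beta$ and $\frac12<\gamma'<\gamma$, and write $X=X^{\beta,\gamma,s}$, $X'=X^{\beta',\gamma',s}$. The \emph{profile} of a solution is $F(t)=e^{-it\DD}U(t)$.

\begin{theorem}\label{thm1}
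Assume \eqref{H}. There are $\eps_0,c,C>0$ with the following property. If $\eps=\|U_0\|_X\le\eps_0$, then \eqref{NLS} has a unique global solution with profile in $W^{1,1}_{loc}([0,\infty);X)$. There is a solution $G$ of \eqref{LS}, with $\|G(0)-U_0\|_{X'}\le C\eps^3$, such that
\begin{equation}\label{ms}
\|e^{-it\DD}U(t)-G(\pi\ln t)\|_{X'}\le C\eps^3t^{-c},\qquad t\ge1 .
\end{equation}
Moreover
\begin{equation}\label{decay}
\|U(t)\|_{L^\infty_x\HH^{s_0}_y}\le C\eps(1+t)^{-1/2},\qquad t\ge0 .
\end{equation}
\end{theorem}

No transverse regularity is lost in \eqref{ms}. The theorem contains \cite[Theorem 1.2]{HT}, including convergence in $H^N$; see Remark \ref{remHT}. Wave operators exist in the same range.

\begin{theorem}\label{thm2}
Assume \eqref{H}. There are $\eps_0,c,C>0$ with the following property. If $G$ solves \eqref{LS} and $\eps=\|G(0)\|_X\le\eps_0$, then \eqref{NLS} has a global solution with profile in $W^{1,1}_{loc}([0,\infty);X')$ which satisfies \eqref{ms} and \eqref{decay}.
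\end{theorem}

Let $\Sigma^\sigma$ be defined by the $L^2$ norms of $\jx^\sigma U$, $\jd^\sigma U$ and $\HH^{\sigma/2}U$. Since $\HH$ commutes with $x$ and $\partial_x$, H\"older's inequality gives $\Sigma^\sigma\subset X^{\beta,\beta,\sigma-\beta}$ for $0\le\beta\le\sigma$. This yields Theorem \ref{thm0} and the next statement.

\begin{corollary}\label{cor}
Let $\omega$ be Diophantine with $\rho\le2$, and let $\sigma>\frac12\max(1,d-1)$. If $d=3$ and $\omega$ is periodic, assume $\sigma>\frac32$. Then Theorems \ref{thm1} and \ref{thm2} apply to small data in $\Sigma^\sigma$.
\end{corollary}

For $d\ge2$, the number $(d-1)/2$ is the scaling exponent of the cubic equation on $\R^{1+d}$.

\subsection{Optimality and remaining cases}

\begin{proposition}\label{opt}
Let $\rho\le2$.
\begin{enumerate}
\item Let $\kappa_0=1$, $0\le\beta<\frac12$ and $\gamma,s\ge0$. There are standing waves $U$ with $\|U_0\|_{X^{\beta,\gamma,s}}$ arbitrarily small. For them, $U(t)-e^{it\DD}G(\pi\ln t)$ does not tend to $0$ in $L^2$ for any solution $G$ of \eqref{LS} with $G(0)\in L^2_x\HH^{s_0}_y$.
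\item Let $\kappa_0=1$, $d\ge2$ and $\beta,\gamma\ge0$. Assume that $s<s_c$, or that $s\ge0$ and $\gamma+s<\frac{d-1}2$. There are Schwartz data, arbitrarily small in $X^{\beta,\gamma,s}$, whose solutions blow up in finite time.
\item Let $\beta,\gamma>\frac12$, $s>s_c$ and $s\ge s_0$. If the conclusion of Theorem \ref{thm1} holds, then $\omega$ is Diophantine.
\end{enumerate}
\end{proposition}

The same examples show that, in the focusing case, Corollary \ref{cor} fails for $0\le\sigma<\frac12\max(1,d-1)$.

We do not settle the Cauchy problem for $\rho\ge3$, which includes the isotropic trap with $d\ge5$. There the resonant system is supercritical for its conserved $\HH^1$ norm (Remark \ref{remrho}), and we only obtain wave operators for a class of final states (Remark \ref{remWO}). We also leave open the range $\frac12\le s<1$ for periodic traps with $d=3$, the endpoints $\beta=\frac12$ and $\gamma=\frac12$, and the endpoint $s=s_c$ for nonperiodic traps.

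\subsection{Ideas of the proof and comments}
As in \cite{HPTV,HT}, a weak norm conserved by \eqref{LS} stays bounded while a strong norm grows slowly. We also take from these papers the freezing of the profile on intermediate time windows and the transfer principle. The factorization of the free flow and the condition $\beta,\gamma>\frac12$ go back to Hayashi and Naumkin \cite{HN}. Vector-valued Strichartz estimates and quasi-periodic averaging are familiar in confinement problems \cite{MS,BCM}. Three further ingredients give the present range.

\emph{Separation of the variables.} We view \eqref{NLS} as an equation on $\R^d$ with values in a Hilbert space $\h$ of functions of $x$. Its nonlinearity is $\frac\pi tB_t$, where $B_t$ is bounded on $\h$. Local estimates at the scaling exponent then follow from Strichartz estimates in $y$ alone.

\emph{Averaging in the strong norm.} The kernel of $B_t$ is $e^{ip/t}$, with $p$ quadratic in the positions. The integral of $e^{i\Omega t+ip/t}/t$ over $[T,2T]$ is $O((T|\Omega|)^{-1/2})$ \emph{uniformly in $p$}. This replaces the normal form and the bilinear estimates of \cite{HPTV,HT}. Above $s_c$, local smoothing absorbs the small divisors. At $s=s_c$ we instead compare Riemann sums of $B_t$ in operator norm, using bounds for exponential sums.

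\emph{Dispersion along the resonant torus.} The operator $\TT$ is an average over the closure of the linear flow in $\T^d$. A Strichartz estimate on this torus shows that $\TT$ costs $\rho/2$ derivatives, whatever $d$ is. For the isotropic trap the cases $d=1$, $d=2$ and $d\le4$ appear in \cite{Fe}, \cite{FGH} and \cite{HT}.

\subsection{Plan of the paper}
Section \ref{s2} contains the notation and the estimates on unit time intervals. Section \ref{s3} treats the resonant system, and Section \ref{s4} the averaging of the nonlinearity. The theorems and Proposition \ref{opt} are proved in Section \ref{s5}. Section \ref{s6} contains a Littlewood--Paley lemma used throughout.

\section{Notations and preliminary estimates}\label{s2}

\subsection{Standard notations}
Implicit constants may depend on $\omega$ and on the exponents, but not on the times $t,T$. A trilinear map $\mathcal B$ is linear in its first and third arguments and antilinear in the second, and $\mathcal B[F]=\mathcal B[F,F,F]$. In trilinear estimates, $(i,j,k)$ is an arbitrary permutation of $(1,2,3)$.

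For functions of $x$ with values in a Hilbert space $V$, put
\[
\|F\|_{\h(V)}^2=\|\jx^\beta F\|^2_{L^2V}+\|\jd^\gamma F\|^2_{L^2V},\qquad
\|F\|_{Z(V)}=\sup_\xi\|\widehat F(\xi)\|_V .
\]
Let $\h=\h(\C)$. Then $X=\h(\HH^s)=\HH^s(\R^d;\h)$.

Let $M_t$ be multiplication by $e^{-ix^2/4t}$, with $M_\infty=1$. For $t>0$,
\begin{equation}\label{fact}
e^{-it\partial_x^2}F(x)=\sqrt{\pi/t}\;e^{i\pi/4}e^{-ix^2/4t}\,\widehat{M_tF}(-x/2t).
\end{equation}
Fix $0<\delta_0\le1$ with $2\delta_0<\beta-\frac12$. The embeddings $\h(V)\subset L^1V\cap L^\infty V$ and the bound $|M_t-1|\lesssim|x|^{2\delta_0}t^{-\delta_0}$ give
\begin{gather}
\|e^{-it\partial_x^2}F\|_{L^\infty V}=\sqrt{\pi/t}\,\|M_tF\|_{Z(V)}\lesssim(1+t)^{-1/2}\|F\|_{\h(V)},\label{disp}\\
\|(M_t-1)F\|_{Z(V)}\lesssim t^{-\delta_0}\|F\|_{\h(V)}.\label{Mt}
\end{gather}

\subsection{The nonlinearity}
The profile solves
\begin{equation}\label{prof}
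i\partial_tF=\kappa_0\NN^t[F],\qquad
\NN^t[F_1,F_2,F_3]=e^{-it\DD}\big(e^{it\DD}F_1\,\overline{e^{it\DD}F_2}\,e^{it\DD}F_3\big).
\end{equation}
For a bounded function $m$ on $\R$ and functions $f_1,f_2,f_3$ of $x$, define
\[
B\{m\}[f_1,f_2,f_3](x)=\frac1{4\pi^2}\iint_{x_1-x_2+x_3=x}m(p)\,f_1(x_1)\overline{f_2(x_2)}f_3(x_3),\qquad
p=\tfrac12(x_1-x_2)(x_3-x_2).
\]
Put $B_t=B\{e^{ip/t}\}$ and $B_\infty=B\{1\}$. The Fourier transform of $B_\infty[f_1,f_2,f_3]$ is $\widehat f_1\overline{\widehat f_2}\widehat f_3$, and $B_t=M_t^{-1}B_\infty[M_t\cdot,M_t\cdot,M_t\cdot]$. By \eqref{fact},
\begin{align}
\NN^t[F_1,F_2,F_3]&=\frac\pi t\,e^{-it\HH}B_t[e^{it\HH}F_1,e^{it\HH}F_2,e^{it\HH}F_3]\label{N1}\\
&=\frac\pi t\sum_{\mathbf n}e^{it\Omega}c_{\mathbf n}\,B_t[F_{1,n^1},F_{2,n^2},F_{3,n^3}]\,\phi_{n^4},\label{N2}
\end{align}
where $B_t$ acts in $x$ for each fixed $y$. The terms of \eqref{N2} with $\Omega=0$ add up to $\frac\pi t\RR^t$, where
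\[
\RR^t[F_1,F_2,F_3]=M_t^{-1}\RR[M_tF_1,M_tF_2,M_tF_3].
\]

\subsection{The norms}
Let $0<\delta\le\min(\delta_0,\frac1{10})$ be small; it is fixed in Section \ref{s5}. For $T\ge1$, let $V_T$ be the space $\HH^s$ with the norm
$\|g\|_{V_T}^2=\|g\|^2_{\HH^{s_0}}+T^{-2\delta}\|g\|_{\HH^s}^2$. Put $Z=Z(\HH^{s_0})$ and
\[
\|F\|_T=\|F\|_Z+|F|_T,\qquad |F|_T=T^{-\delta}\big(\|F\|_{Z(\HH^s)}+\|F\|_{\h(V_T)}\big).
\]
Thus $\|F\|_T\simeq\|F\|_{Z(V_T)}+T^{-\delta}\|F\|_{\h(V_T)}$, and
\begin{equation}\label{norms}
T^{-2\delta}\|F\|_X\le\|F\|_T\lesssim\|F\|_X,\qquad|F|_{2T}\le2^{-\delta}|F|_T,\qquad\|F\|_T\le4^\delta\|F\|_{2T}.
\end{equation}
We write $\|\cdot\|_T'$ for the same norm built on $(\beta',\gamma')$, so that $\|\cdot\|_T'\le\|\cdot\|_T$. For time-dependent functions, put
\begin{align*}
\|F\|_{W(J)}&=\sup_J\|F\|_X+\int_J\|\partial_tF\|_X\,dt,\\
\|F\|_{Y_T}&=\sup_{[T,2T]}\|F(t)\|_T+T^{1-6\delta}\sup_{J\subset[T,2T],\,|J|\le1}\int_J\|\partial_tF\|_X\,dt ,
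\end{align*}
where $J$ denotes an interval.

\subsection{Preliminary estimates}

\begin{lemma}\label{tame}
Let $\mathsf T$ be a trilinear map of norm at most $1$ on a Hilbert space $V$. Define $\mathsf R$ and $\mathsf R^t$ from $\mathsf T$ as $\RR$ and $\RR^t$ are defined from $\TT$. Then, for $0<t\le\infty$,
\[
\|\mathsf R^t[F_1,F_2,F_3]\|_{\h(V)}\lesssim\sum_i\|F_i\|_{\h(V)}\|M_tF_j\|_{Z(V)}\|M_tF_k\|_{Z(V)} .
\]
In particular $t^{-1}B_t$ has norm $O((1+t)^{-1})$ on $\h$.
\end{lemma}

\begin{proof}
By Lemma \ref{transfer}, for $V$-valued functions on $\R$ and $\sigma>0$,
\[
\|\mathsf T[w_1,w_2,w_3]\|_{H^\sigma V}\lesssim\sum_i\|w_i\|_{H^\sigma V}\|w_j\|_{L^\infty V}\|w_k\|_{L^\infty V}.
\]
The choice $w_l=\widehat{M_tF_l}$, $\sigma=\beta$ bounds the weighted norm. For $t<\infty$, \eqref{fact} gives $\frac\pi t\mathsf R^t=e^{it\partial_x^2}\mathsf T[w_1,w_2,w_3]$ with $w_l=e^{-it\partial_x^2}F_l$. Taking $\sigma=\gamma$ and using \eqref{disp} bounds the $H^\gamma$ norm. For $t=\infty$ that bound is pointwise in $\xi$. The last assertion is the case $V=\C$, together with \eqref{disp}.
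\end{proof}

\begin{lemma}\label{unit}
Let $|J|\le1$, and let $(b_t)_{t\in J}$ be a measurable family of trilinear maps of norm at most $1$ on a separable Hilbert space $\mathfrak k$. For $f_l:\R^d\to\mathfrak k$ put $u_l=e^{it\HH}f_l$ and $w=b_t[u_1,u_2,u_3]$. If $s>s_c$, there is $\nu>0$ such that
\begin{equation}\label{smooth}
\|w\|_{L^1(J;\HH^{s+\nu})}\lesssim\prod_l\|f_l\|_{\HH^{s-\nu}} .
\end{equation}
If $s=s_c$ and $d\in\{1,2,4\}$, then \eqref{smooth} holds with $\nu=0$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Mehler's formula and the $TT^*$ argument \cite{KT} give $\|e^{it\HH}f\|_{L^q(J;L^r)}\lesssim\|f\|_{L^2}$ for $q>2$ and $\frac2q+\frac dr=\frac d2$. For $d\ge2$ take $q=3$, so that $\frac1r+\frac2{3d}=\frac12$. The kernel of $e^{-t\HH}$ lies between $0$ and the heat kernel, so $\HH^{-s_c/2}$ maps $L^r$ to $L^{3d}$. Hence
\[
\|u_i\|_{L^3L^r}\lesssim\|f_i\|_{L^2},\qquad\|u_j\|_{L^3L^{3d}}\lesssim\|f_j\|_{\HH^{s_c}} .
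\]
For $d=1$ we put all three factors in $L^6L^6\subset L^3L^6$. All exponents are at least $2$, so these bounds extend to $\mathfrak k$-valued functions by Minkowski's inequality.

For an integer $m\ge0$, the $\HH^m$ norm of $w$ is equivalent to the sum of the $L^2$ norms of $y^\alpha\partial_y^{\alpha'}w$ over $|\alpha|+|\alpha'|\le m$. We distribute these operators over the three factors. Each $y_l$ and $\partial_{y_l}$ is a combination of the operators $\omega_ly_l\pm\partial_{y_l}$, which commute with $e^{it\HH}$ up to unimodular factors. H\"older's inequality therefore gives
\begin{equation}\label{leib}
\|w\|_{L^1\HH^m}\lesssim\sum_{m_1+m_2+m_3\le m}\min_i\|f_i\|_{\HH^{m_i}}\|f_j\|_{\HH^{m_j+s_c}}\|f_k\|_{\HH^{m_k+s_c}} .
\end{equation}
Taking $m=s_c\in\{0,1\}$ proves the last assertion.

\textbf{Step 2.} Let $\|f_l\|_{L^2}=1$, with $f_l$ spectrally localized to $1+\HH\simeq N_l^2$. The order of the factors plays no role, so assume $N_1\ge N_2\ge N_3\ge1$. By \eqref{leib} and interpolation,
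\begin{equation}\label{b1}
\|w\|_{L^1\HH^\sigma}\lesssim N_1^\sigma(N_2N_3)^{s_c},\qquad\sigma\ge0 .
\end{equation}
We claim that also
\begin{equation}\label{b2}
\|w\|_{L^1L^2}\lesssim N_1^{-1/6}(N_2N_3)^d .
\end{equation}
After splitting $f_1$ into $d$ pieces and relabeling the coordinates, we may assume that all its modes satisfy $1+n_1\gtrsim N_1^2$. Write $y=(y_1,y')$. One-dimensional Hermite functions satisfy $\|\phi_n\|_{L^\infty}\lesssim(1+n)^{-1/12}$ \cite[Section 1.5]{Th}. The flow in $y'$ is unitary, and the modes in $y_1$ are orthogonal in time over a period. Hence
\[
\|u_1\|_{L^\infty_{y_1}L^2_{t,y'}}\lesssim N_1^{-1/6}.
\]
Since $f_l$ contains $O(N_l^{2d})$ modes, we also have $\|u_2\|_{L^2_{y_1}L^\infty_{t,y'}}\lesssim N_2^d$ and $\|u_3\|_{L^\infty_{t,y}}\lesssim N_3^d$. This proves \eqref{b2}.

Interpolating between \eqref{b2} and \eqref{b1} gives, for $0<\vartheta<1$,
\[
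\|w\|_{L^1\HH^{s+\nu}}\lesssim N_1^{s+\nu-\vartheta/6}(N_2N_3)^{s_c+d\vartheta}.
\]
Take $\nu=\vartheta/18$, with $\vartheta$ so small that $s_c+d\vartheta\le s-2\nu$. The right side is at most $(N_1N_2N_3)^{s-2\nu}$, and dyadic summation gives \eqref{smooth}.
\end{proof}

Under \eqref{H}, the case $s=s_c$ occurs only for $d\in\{1,2,4\}$. We apply Lemma \ref{unit} to \eqref{N1} with $\mathfrak k=\h$ and obtain, for $|J|\le1$,
\begin{equation}\label{crude}
\int_J\|\NN^t[F_1(t),F_2(t),F_3(t)]\|_X\,dt\lesssim(1+\inf J)^{-1}\prod_l\|F_l\|_{W(J)} .
\end{equation}
For constant $F_l$ this follows from Lemmas \ref{tame} and \ref{unit}. In general, write $F_l(t)=F_l(\inf J)+\int_J\mathbf 1_{t'<t}\,\partial_tF_l(t')\,dt'$ and use Minkowski's inequality.

\section{The resonant system}\label{s3}

\subsection{The trilinear estimate}

\begin{lemma}\label{res}
If $\rho\le2$, then
\begin{equation}\label{T0}
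\|\TT[g_1,g_2,g_3]\|_{L^2}\lesssim\|g_i\|_{L^2}\|g_j\|_{\HH^{\rho/2}}\|g_k\|_{\HH^{\rho/2}},
\end{equation}
and, for $\sigma\ge0$,
\begin{equation}\label{Ts}
\|\TT[g_1,g_2,g_3]\|_{\HH^\sigma}\lesssim\sum_i\|g_i\|_{\HH^\sigma}\|g_j\|_{\HH^{s_0}}\|g_k\|_{\HH^{s_0}} .
\end{equation}
\end{lemma}

\begin{proof}
Since $\rho/2\le s_0$, \eqref{Ts} follows from \eqref{T0} and Lemma \ref{transfer}. We prove \eqref{T0}.

For $\theta\in\T^d=(\R/2\pi\Z)^d$ define $S(\theta)\phi_n=e^{in\cdot\theta}\phi_n$. Let $\G$ be the closure of $\R\omega$ in $\T^d$, with its Haar probability measure. The character $e^{ik\cdot\theta}$ has mean $1$ on $\G$ if $k\cdot\omega=0$, and mean $0$ otherwise. Thus
\begin{equation}\label{haar}
\langle\TT[g_1,g_2,g_3],g_4\rangle=\int_\G\int_{\R^d}S(\theta)g_1\,\overline{S(\theta)g_2}\,S(\theta)g_3\,\overline{S(\theta)g_4}\,dy\,d\theta .
\end{equation}

Call $A\subset\{1,\dots,d\}$ \emph{free} if $(\omega_l)_{l\in A}$ is linearly independent over $\Q$. Put $K_A(\theta)=\prod_{l\in A}|\sin\theta_l|^{-1/2}$. On $\T^A$, convolution with $K_A$ maps $L^{4/3}$ to $L^4$, by the Hardy--Littlewood--Sobolev inequality in each variable. If $A$ is free, the projection $\G\to\T^A$ is onto and preserves Haar measure. Averaging over its fibers shows that convolution with $K_A$ maps $L^{4/3}(\G)$ to $L^4(\G)$.

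Partition the indices into free sets $A_1,A_2$ and $\rho$ further indices $e_l$, $1\le l\le\rho$. By minimality of $\rho$, the set $A_l\cup\{e_l\}$ is not free. As $\omega_{e_l}\neq0$, there is $a_l\in A_l$ such that $A_{l+2}=(A_l\cup\{e_l\})\setminus\{a_l\}$ is free. For $\rho<l\le2$ put $A_{l+2}=A_l$. Let $E'$ consist of the $2\rho$ indices $a_l,e_l$, and let $E$ be its complement. An index of $E'$ lies in exactly one of $A_1,\dots,A_4$, and an index of $E$ lies in exactly two.

In one variable, Mehler's formula and interpolation give $\|S(\theta)\|_{L^{r'}\to L^r}\lesssim|\sin\theta|^{1/r-1/2}$ for $r\ge2$. Let $\mathcal L=L^4_{y_E}L^{8/3}_{y_{E'}}$. Since $\frac43\le\frac83\le4$, Minkowski's inequality allows us to apply this bound in the two groups of variables successively:
\[
\|S(\theta)\|_{\mathcal L^*\to\mathcal L}\lesssim\prod_{l\in E}|\sin\theta_l|^{-1/4}\prod_{l\in E'}|\sin\theta_l|^{-1/8}
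=\prod_{l=1}^4K_{A_l}^{1/4}\le\sum_{l=1}^4K_{A_l}.
\]
The $TT^*$ argument now gives $\|S(\theta)g\|_{L^4(\G;\mathcal L)}\lesssim\|g\|_{L^2}$.

Let $\HH_{E'}$ be the oscillator in the variables $y_{E'}$. It commutes with $S(\theta)$, and $\HH_{E'}^{-\rho/4}$ maps $L^{8/3}(\R^{2\rho})$ to $L^8(\R^{2\rho})$ by Sobolev's inequality. (If $\rho=0$ these variables are absent.) Hence
\[
\|S(\theta)g\|_{L^4_\theta L^4_{y_E}L^8_{y_{E'}}}\lesssim\|g\|_{\HH^{\rho/2}} .
\]
In \eqref{haar} we use the first bound for $g_i,g_4$ and the second for $g_j,g_k$. This proves \eqref{T0}.
\end{proof}

\begin{remark}\label{remrho}
The exponent $\rho/2$ cannot be lowered, for any value of $\rho$. By the matroid union theorem \cite[Chapter 11]{Ox}, there is a set $A$ of indices with $|A|-2r=\rho$, where $r$ is the rank of $(\omega_l)_{l\in A}$ over $\Q$. Let $g$ be an $L^2$-normalized Gaussian of width $1/N$ in the variables $y_A$, and the ground state in the others. Then $\|S(\theta)g\|_{L^4}^4\gtrsim N^{|A|}$ if $|\theta_l|\le N^{-2}$ for $l\in A$, and this subset of $\G$ has measure $\gtrsim N^{-2r}$. Hence $\langle\TT[g],g\rangle\gtrsim N^\rho$.
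\end{remark}

\subsection{Conserved quantities and well-posedness}
If $a$ is a real affine function, then $a(\lambda_{n^1})-a(\lambda_{n^2})+a(\lambda_{n^3})-a(\lambda_{n^4})=0$ whenever $\Omega=0$. Symmetrizing the sum gives $\operatorname{Im}\langle\TT[g],a(\HH)g\rangle=0$. By \eqref{Ts}, the equation $i\partial_\tau g=\kappa_0\TT[g]$ therefore has a global flow on $\HH^{s_0}$ which preserves the $L^2$ and $\HH^{s_0}$ norms.

Applying this flow for each $\xi$ defines the flow $\Phi_\tau$ of \eqref{LS}. By \eqref{T0} and Gronwall's lemma, if $\|G\|_Z,\|\widetilde G\|_Z\le\eta$, then
\begin{equation}\label{cons}
\|\Phi_\tau G\|_Z=\|G\|_Z,\qquad\|\Phi_\tau G-\Phi_\tau\widetilde G\|_{L^2}\le e^{C\eta^2|\tau|}\|G-\widetilde G\|_{L^2}.
\end{equation}

By \eqref{Ts}, $\TT$ is bounded on $V_T$ uniformly in $T$. Lemma \ref{tame} with $t=\infty$ then gives
\begin{equation}\label{RT}
\|\RR[G_1,G_2,G_3]\|_T\lesssim\prod_l\|G_l\|_T .
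\end{equation}
Consequently, if $\|G\|_T,\|\widetilde G\|_T\le\eta$, with $\eta$ small, and $|\tau|\le\pi\ln2$, the contraction principle yields
\begin{equation}\label{flow}
\|\Phi_\tau G-G\|_T\lesssim\eta^3,\qquad\|\Phi_\tau G-\Phi_\tau\widetilde G\|_T\le(1+C\eta^2)\|G-\widetilde G\|_T .
\end{equation}
The bounds \eqref{RT} and \eqref{flow} also hold for $\|\cdot\|_T'$.

\section{Structure of the nonlinearity}\label{s4}

\begin{proposition}\label{struct}
Assume \eqref{H}. There is $c_1>0$ such that, for every small enough $\delta$, uniformly in $T\ge1$ and $t_0\in[T,2T]$,
\begin{align}
\Big\|\int_{t_0}^t\NN^{t'}[F_1,F_2,F_3]\,dt'\Big\|_{Y_T}&\lesssim\prod_l\|F_l\|_{Y_T},\label{P1}\\
\sup_{t\in[T,2T]}\Big\|\int_{t_0}^t\Big(\NN^{t'}-\frac\pi{t'}\RR\Big)[F_1,F_2,F_3]\,dt'\Big\|_{X'}&\lesssim T^{-c_1}\prod_l\|F_l\|_{Y_T}.\label{P2}
\end{align}
\end{proposition}

\subsection{The fast oscillations}
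For a bounded function $m$ put
\[
[m]^2=\max_i\sup_{x_i\in\R}\iint|m(p)|^2\langle x_j\rangle^{-2\beta}\langle x_k\rangle^{-2\beta}\,dx_j\,dx_k .
\]
Note that $[m]\lesssim\|m\|_{L^\infty}$.

\begin{lemma}\label{mult}
Let $m(p)=\int e^{ip/t}\,d\mu(t)$, where $\mu$ is a finite complex measure on $[1,\infty)$. Then $B\{m\}$ has norm $O([m])$ on $\h$.
\end{lemma}

\begin{proof}
For fixed $x_j,x_k$, the map $x_i\mapsto x$ preserves Lebesgue measure. By Minkowski's inequality, and then the Cauchy--Schwarz inequality in $(x_j,x_k)$,
\[
\big\|B\{|m|\}[|f_1|,|f_2|,|f_3|]\big\|_{L^2}\lesssim[m]\,\|f_i\|_{L^2}\|\jx^\beta f_j\|_{L^2}\|\jx^\beta f_k\|_{L^2}.
\]
Since $\jx^\beta\lesssim\sum_i\langle x_i\rangle^\beta$, this bounds the weighted norm. The operator $B\{m\}$ is a superposition of the $B_t$, so its output frequencies have the form $\xi_1-\xi_2+\xi_3$. Lemma \ref{transfer} then bounds the $H^\gamma$ norm.
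\end{proof}

\begin{lemma}\label{avg}
Assume \eqref{H}. There is $c_0>0$ such that, for every interval $I\subset[T,2T]$ with $|I|\le T^{3/4}$ and all time-independent $F_l\in X$,
\[
\Big\|\int_I\Big(\NN^t-\frac\pi t\RR^t\Big)[F_1,F_2,F_3]\,dt\Big\|_X\lesssim T^{-1/4-c_0}\prod_l\|F_l\|_X .
\]
\end{lemma}

\begin{proof}
Normalize $\|F_l\|_X=1$. By \eqref{crude} and Lemma \ref{tame} we may assume that $T$ is large.

\textbf{Case 1: $s>s_c$.} For fixed $t$ and finite Hermite sums, $\RR^t$ is the weak limit as $L\to\infty$ of
\begin{equation}\label{mean}
\frac1L\int_0^Le^{-iv\HH}B_t[e^{iv\HH}F_1,e^{iv\HH}F_2,e^{iv\HH}F_3]\,dv .
\end{equation}
So by Lemma \ref{unit} it maps $\HH^{s-\nu}(\h)^3$ to $\HH^{s+\nu}(\h)$, uniformly in $t\ge1$. The operator $t\NN^t$ obeys the same bound in $L^1$ of each unit interval. Let $a>0$. Projecting the three inputs and the output onto $\{\HH\le T^a\}$ therefore produces an error $O(T^{-1/4-a\nu/2})$.

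What remains is a sum of $O(T^{4ad})$ terms of \eqref{N2}. They have $|c_{\mathbf n}|\lesssim1$ and $\Omega\ne0$, hence $|\Omega|\gtrsim T^{-a\tau_0}$ by \eqref{D}. We claim that
\begin{equation}\label{vdc}
\sup_{p\in\R}\Big|\int_Ie^{i(\Omega t+p/t)}\frac{dt}t\Big|\lesssim(T|\Omega|)^{-1/2}.
\end{equation}
We may assume $T|\Omega|\ge1$. If $|p|\le|\Omega|T^2/2$, the derivative of the phase is monotone and has modulus at least $|\Omega|/2$. Otherwise the second derivative has modulus $\gtrsim|\Omega|/T$. Van der Corput's lemma \cite[Chapter VIII]{St} gives \eqref{vdc} in both cases.

By Lemma \ref{mult}, the remaining sum is $O(T^{a(4d+s/2+\tau_0/2)-1/2})$ in $X$. This is $O(T^{-3/8})$ for small $a$.

\textbf{Case 2: $s=s_c$ and $\omega$ is periodic.} Choose $h>0$ such that $e^{ih\HH}$ is a scalar. Discarding an interval of length at most $h$ costs $O(T^{-1})$, so we may take $I=[T_1,T_1+Kh]$ with an integer $K\lesssim T^{3/4}$. Now $\RR^t$ equals the average of the integrand of \eqref{mean} over any period. For $v\in J=[T_1,T_1+h]$ put
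\[
m_v(p)=\sum_{k=0}^{K-1}\frac{e^{ip/(v+kh)}}{v+kh}.
\]
By \eqref{N1}, the integral to be estimated equals
\[
\frac\pi h\int_J\int_Je^{-iv\HH}B\{m_v-m_{v'}\}[e^{iv\HH}F_1,e^{iv\HH}F_2,e^{iv\HH}F_3]\,dv\,dv' .
\]
Let $m=T^{1/4}(m_v-m_{v'})$, so that $|m|\lesssim1$. By Lemmas \ref{unit} and \ref{mult}, it suffices to prove $[m]\lesssim T^{-c_0}$ uniformly in $v,v'$. We use two bounds on $m$.

The first is
\begin{equation}\label{m1}
|m(p)|\lesssim T^{-1/8}\qquad\text{for }|p|\le T^{11/4}.
\end{equation}
If $|p|\le T^{7/4}$, the mean value theorem in $v$ gives $|m|\lesssim T^{1/4}K(T^{-2}+|p|T^{-3})\lesssim T^{-1/4}$. For larger $p$ we use van der Corput's inequality \cite[Theorem 2.2]{GK}: if $|f''|\simeq\lambda$ on an interval of length at most $K$, then $|\sum e^{if(k)}|\lesssim K\lambda^{1/2}+\lambda^{-1/2}$. Here $\lambda=|p|T^{-3}\in[T^{-5/4},T^{-1/4}]$, so this bound is $O(T^{5/8})$. Partial summation gives $|m_v|\lesssim T^{-3/8}$, and \eqref{m1} follows.

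The second is that, for every interval $E$,
\begin{equation}\label{m2}
\int_E|m(p)|^2\,dp\lesssim(|E|+T^2)\,T^{-3/4}.
\end{equation}
Indeed $\int_E|\sum a_ke^{ip\mu_k}|^2dp\lesssim(|E|+\Delta^{-1})\sum|a_k|^2$ for $\Delta$-separated real numbers $\mu_k$ \cite{MV}, and the numbers $1/(v+kh)$ are $\Delta$-separated with $\Delta\simeq T^{-2}$.

We now estimate the integral defining $[m]^2$. The region $\max(|x_j|,|x_k|)>T^{1/2}$ contributes $O(T^{1/2-\beta})$, so assume $|x_j|,|x_k|\le T^{1/2}$. If $|x_i|\le T^{4/3}$, then $|p|\lesssim T^{8/3}$, and \eqref{m1} gives a contribution $O(T^{-1/4})$. Suppose $|x_i|>T^{4/3}$. By the symmetry between $x_1$ and $x_3$ we may assume $i\ne3$. Then $p$ is an affine function of $x_3$ with slope $b=(x_1-x_2)/2$, and $|b|\gtrsim T^{4/3}$. By \eqref{m2},
\[
\int_{|x_3|\le T^{1/2}}|m(p)|^2\,dx_3\lesssim\big(T^{1/2}+T^2/|b|\big)T^{-3/4}\lesssim T^{-1/12}.
\]
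The last variable is integrated against its weight. Hence $[m]^2\lesssim T^{1/2-\beta}+T^{-1/12}$.
\end{proof}

\subsection{The resonant part}

\begin{lemma}\label{respart}
There is $c_0>0$ such that, for $t\in[T,2T]$,
\begin{align}
\|\RR^t[F_1,F_2,F_3]\|_T&\lesssim\prod_l\|F_l\|_T,\label{R1}\\
\|(\RR^t-\RR)[F_1,F_2,F_3]\|_{X'}&\lesssim t^{-c_0}\prod_l\|F_l\|_X .\label{R2}
\end{align}
\end{lemma}

\begin{proof}
Normalize $\|F_l\|_T=1$ and put $P=\RR^t[F_1,F_2,F_3]$. By \eqref{Mt} and $\delta\le\delta_0$, we have $\|M_tF_l\|_{Z(V_T)}\lesssim1$. Lemma \ref{tame} with $V=V_T$ gives $\|P\|_{\h(V_T)}\lesssim T^\delta$. Since $M_tP=\RR[M_tF_1,M_tF_2,M_tF_3]$, we have $\|M_tP\|_{Z(V_T)}\lesssim1$. Applying \eqref{Mt} to $P$ gives $\|P\|_{Z(V_T)}\lesssim1$, which proves \eqref{R1}.

Now normalize $\|F_l\|_X=1$. By Lemma \ref{tame} with $V=\HH^s$, both terms in \eqref{R2} are bounded in $X$. We also have
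\[
\|(M_t^{\pm1}-1)F\|_{L^2\HH^s}\lesssim t^{-1/4}\|F\|_X,\qquad
\|\RR[G_1,G_2,G_3]\|_{L^2\HH^s}\lesssim\|G_i\|_{L^2\HH^s}\|G_j\|_{Z(\HH^s)}\|G_k\|_{Z(\HH^s)}.
\]
Removing the four factors $M_t^{\pm1}$ one at a time shows that the difference is $O(t^{-1/4})$ in $L^2_x\HH^s_y$. Interpolation with the bound in $X$ gives \eqref{R2}.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{struct}}
Let $c_0\le\frac14$ be admissible in Lemmas \ref{avg} and \ref{respart}; it does not depend on $\delta$. Normalize $\|F_l\|_{Y_T}=1$. By \eqref{norms}, $\|F_l\|_{W(J)}\lesssim T^{2\delta}$ for $|J|\le1$. So \eqref{crude} gives $\int_J\|\NN^t\|_Xdt\lesssim T^{6\delta-1}$, which bounds the second term of the norm in \eqref{P1}.

Cut the interval between $t_0$ and $t$ into $O(T^{1/4})$ windows $I$ of length at most $T^{3/4}$. On each window replace $F_l$ by its value at the left endpoint. The difference is $O(T^{6\delta-1/4})$ in $W(J)$ for $J\subset I$, $|J|\le1$. By \eqref{crude} and the boundedness of $\RR^t$ on $X$, the replacement costs $O(T^{10\delta-1/2})$ per window. Lemma \ref{avg} then yields
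\begin{equation}\label{P3}
\Big\|\int_{t_0}^t\Big(\NN^{t'}-\frac\pi{t'}\RR^{t'}\Big)[F_1,F_2,F_3]\,dt'\Big\|_X\lesssim T^{10\delta-1/4}+T^{6\delta-c_0}.
\end{equation}
Take $c_1=c_0/2$ and $\delta\le c_0/20$. Then \eqref{P1} follows from \eqref{P3}, \eqref{norms} and \eqref{R1}, and \eqref{P2} follows from \eqref{P3} and \eqref{R2}. \qed

\section{Proof of the main results}\label{s5}

The exponents of $X'$ also satisfy \eqref{H}. We fix $\delta\le c_1/8$ so small that Proposition \ref{struct} holds, and that \eqref{P1} holds with $X'$ in place of $X$ as well. Below, $\eta$ is small depending on $\delta$, and $T_n=2^n$.

\subsection{Dyadic time steps}
By \eqref{crude} and the contraction principle in $W([0,1])$, data of size $\eta$ in $X$ at $t=0$ or $t=1$ give a solution of \eqref{prof} on $[0,1]$. It stays within $O(\eta^3)$ of the data. The same holds in $X'$.

\begin{lemma}\label{step}
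Let $T\ge1$, $t_0\in[T,2T]$ and $\|F_0\|_T\le8\eta$. Then \eqref{prof} has a solution on $[T,2T]$ with $F(t_0)=F_0$ and $\|F-F_0\|_{Y_T}\lesssim\eta^3$. The map $F_0\mapsto F(t)$ is $(1+C\eta^2)$-Lipschitz for $\|\cdot\|_T$. These statements also hold for the primed norms. Under the unprimed hypothesis,
\begin{equation}\label{cmp}
\|F(t)-\Phi_{\pi\ln(t/t_0)}F_0\|_T'\lesssim\eta^3T^{-c_1},\qquad t\in[T,2T].
\end{equation}
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{P1} and the contraction principle. By \eqref{P2},
\[
F(t)=F_0-i\kappa_0\int_{t_0}^t\frac\pi{t'}\RR[F(t')]\,dt'+O_{X'}(\eta^3T^{-c_1}).
\]
The function $\Phi_{\pi\ln(t/t_0)}F_0$ solves the same equation without the error. Subtracting, and using \eqref{RT} in the primed norm, gives \eqref{cmp}.
\end{proof}

All solutions built below satisfy $\|F(t)\|_{X'}\lesssim\eta(1+t)^{2\delta}$, and those of Theorem \ref{thm1} satisfy this bound in $X$. As $J$ shrinks to a point $t$, the norm $\|F\|_{W(J)}$ tends to $\|F(t)\|_X$. So \eqref{crude}, applied to a difference on short intervals, gives uniqueness in $W^{1,1}_{loc}$.

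\begin{lemma}\label{apriori}
Let $\|a_0\|_1\le\eta$. Let $a_n$ be the value at time $T_n$ of either the solution of \eqref{prof} with $F(1)=a_0$ or the function $\Phi_{\pi\ln t}a_0$. Then $a_n$ is defined for all $n$, and $\|a_n\|_{T_n}\le3\eta$.
\end{lemma}

\begin{proof}
Suppose that $\|a_l\|_Z\le2\eta$ and $|a_l|_{T_l}\le\eta$ for $l\le n$. By Lemma \ref{step} or \eqref{flow}, and by \eqref{norms},
\[
|a_{n+1}|_{T_{n+1}}\le2^{-\delta}(\eta+C\eta^3)\le\eta .
\]
By \eqref{cons} and \eqref{cmp}, $\|a_{l+1}\|_Z\le\|a_l\|_Z+C\eta^3T_l^{-c_1}$ for $l\le n$. Summing gives $\|a_{n+1}\|_Z\le2\eta$.
\end{proof}

\begin{lemma}\label{shadow}
Let $\|a_n\|'_{T_n}\le3\eta$ for $n\ge0$. Let $\Psi_n$ be $(1+C\eta^2)$-Lipschitz for $\|\cdot\|_{T_n}'$ on the ball of radius $8\eta$, and assume
\[
\|\Psi_na_{n+1}-a_n\|'_{T_n}\le C\eta^3T_n^{-c_1}.
\]
Then there is a sequence with $b_n=\Psi_nb_{n+1}$ and $\|b_n-a_n\|'_{T_n}\lesssim\eta^3T_n^{-c_1}$.
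\end{lemma}

\begin{proof}
Consider the complete metric space of sequences with $\sup_nT_n^{c_1}\|b_n-a_n\|_{T_n}'\le\eta$. By \eqref{norms}, its elements satisfy $\|b_{n+1}\|_{T_n}'\le8\eta$. The map $(b_n)\mapsto(\Psi_nb_{n+1})$ has Lipschitz constant $(1+C\eta^2)4^\delta2^{-c_1}\le2^{-c_1/2}$, and it moves the center $(a_n)$ by $O(\eta^3)$. Its fixed point is the required sequence.
\end{proof}

\subsection{Modified wave operators}
We prove Theorem \ref{thm2}. Take $\eta=C\eps$ and $a_n=G(\pi\ln T_n)$. Lemma \ref{apriori} gives $\|a_n\|_{T_n}\le3\eta$, hence $\|a_{n+1}\|_{T_n}\le8\eta$. Let $\Psi_n$ be the flow of \eqref{prof} from time $T_{n+1}$ back to time $T_n$, in $X'$. By Lemma \ref{step}, the hypotheses of Lemma \ref{shadow} hold. We obtain a solution $F$ on $[1,\infty)$ with $F(T_n)=b_n$, and we extend it to $[0,1]$.

For $t\in[T_n,T_{n+1}]$, compare both $F(t)$ and $G(\pi\ln t)$ with the solution of \eqref{prof} equal to $a_n$ at time $T_n$. The Lipschitz bound of Lemma \ref{step} and \eqref{cmp} give
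\begin{equation}\label{fin}
\|F(t)-G(\pi\ln t)\|'_{T_n}\lesssim\eta^3T_n^{-c_1}.
\end{equation}
By \eqref{norms}, this is \eqref{ms} with $c=c_1-2\delta$. Finally $\|F(t)\|'_{T_n}\lesssim\eta$, so \eqref{decay} follows from \eqref{disp} and \eqref{Mt} in the primed spaces. \qed

\begin{remark}\label{remWO}
Let $\omega$ be Diophantine with arbitrary $\rho$, and let $s>s_c$. By Lemma \ref{unit}, $\TT$ is bounded on $\HH^s$. If we set $s_0=s$, the proof of Theorem \ref{thm2} lacks only the conservation of the $Z$ norm. So the theorem holds for every global solution $G$ in $X$ for which
\[
\eps=\|G(0)\|_X+\sup_{\tau\ge0}\|G(\tau)\|_{Z(\HH^s)}
\]
is small. This covers small data with values in one eigenspace of $\HH$, since such a space is invariant under $\TT$. It applies to the isotropic trap in every dimension.
\end{remark}

\subsection{Small data scattering}
We prove Theorem \ref{thm1}. Solve \eqref{prof} on $[0,1]$ and take $\eta=C\eps$. By Lemmas \ref{step} and \ref{apriori}, the solution is global and $a_n=F(T_n)$ satisfies $\|a_n\|_{T_n}\le3\eta$. As before, this gives \eqref{decay}.

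Let $\Psi_n=\Phi_{-\pi\ln2}$. By \eqref{flow}, and by \eqref{cmp} with $t_0=T_{n+1}$, Lemma \ref{shadow} applies. Put $G(\tau)=\Phi_\tau b_0$, so that $G(\pi\ln T_n)=b_n$. Then
\[
\|G(0)-U_0\|_{X'}\le\|b_0-a_0\|_{X'}+\|F(1)-U_0\|_{X'}\lesssim\eps^3 .
\]
For $t\in[T_n,T_{n+1}]$, compare $F(t)$ and $G(\pi\ln t)$ with $\Phi_{\pi\ln(t/T_n)}a_n$. By \eqref{cmp} and \eqref{flow} we obtain \eqref{fin}, and hence \eqref{ms}. \qed

\begin{remark}\label{remHT}
Let $\omega=(1,\dots,1)$, $d\le4$ and $N\ge8$. The space $S^+$ of \cite{HT} embeds in $X^{1,8,N}$ and in $X^{3/2,N+1,1}$. Apply Theorem \ref{thm1} in these two spaces, with $(\beta',\gamma')=(\frac34,1)$ and $(1,N)$ respectively. The two solutions $U$ coincide by uniqueness in $X^{1,8,1}$. The two limit solutions differ by $O(e^{-c\tau/\pi})$ in $L^2$, so they coincide by \eqref{cons} if $\eps$ is small. Hence $G(0)\in H^N$, $xG(0)\in L^2$, and \eqref{ms} holds in $H^N$. This is \cite[Theorem 1.2]{HT}.
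\end{remark}

\subsection{Particular dynamics: proof of Proposition \ref{opt}}

\subsubsection{Standing waves}
We look for $U=e^{i(\lambda_0-\mu^2)t}\mu\,Q(\mu x,y)$ with $\mu>0$ small. The equation becomes
\[
Q=L_\mu Q^3,\qquad L_\mu=\big(1-\partial_x^2+\mu^{-2}(\HH-\lambda_0)\big)^{-1}.
\]
We work with real functions, even in $x$, in $X^{1,m,m}$. This is an algebra for a large integer $m\ge\max(\gamma,s)$. For $a\ge0$, the operator $(1+a-\partial_x^2)^{-1}$ has norm $O((1+a)^{-1})$ on the corresponding space $\h$. Thus $L_\mu\to L_0=(1-\partial_x^2)^{-1}\Pi_0$ in operator norm, where $\Pi_0$ projects onto $\phi_0$.

For $\mu=0$ there is the solution $Q_0=\sqrt2\,\|\phi_0\|_{L^4}^{-2}\operatorname{sech}(x)\phi_0(y)$. The operator $1-3L_0Q_0^2$ is a compact perturbation of the identity. An element of its kernel has the form $q(x)\phi_0(y)$, with $-q''+q=6\operatorname{sech}^2(x)q$. The decaying solutions of this equation are multiples of $(\operatorname{sech}x)'$, which is odd, so the kernel is trivial. The implicit function theorem gives solutions $Q_\mu\to Q_0$, and
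\[
\|U_0\|_{X^{\beta,\gamma,s}}\lesssim\mu^{1/2-\beta}\to0 .
\]

Let $G(0)\in L^2_x\HH_y^{s_0}$. For almost every $\xi$,
\[
\|\widehat G(\tau+h,\xi)-\widehat G(\tau,\xi)\|_{L^2}\lesssim\min\big(\|\widehat G(0,\xi)\|_{L^2},\,|h|\,\|\widehat G(0,\xi)\|^3_{\HH^{s_0}}\big).
\]
By dominated convergence, $G$ is uniformly continuous with values in $L^2$. If $F(t)-G(\pi\ln t)\to0$ in $L^2$, then $F(t+h)-F(t)\to0$ for each $h$. But the norm of this difference is $\|(e^{ih(\lambda_0-\mu^2-\DD)}-1)U_0\|_{L^2}$, which does not depend on $t$. It is nonzero for some $h$, because $\DD\ge\lambda_0$. This proves (1).

\subsubsection{Blow-up}
We use Glassey's argument \cite{Gl}. Let $V=\sum\omega_j^2y_j^2$. For a smooth decaying solution, the energy $E=\langle\DD U,U\rangle-\frac12\|U\|_{L^4}^4$ is conserved, and
\[
\frac{d^2}{dt^2}\||(x,y)|U\|_{L^2}^2=8\|\nabla U\|_{L^2}^2-8\int V|U|^2-2(d+1)\|U\|_{L^4}^4\le8E .
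\]
So solutions with $E<0$ blow up in finite time. Take $U_0=A\lambda e^{-\mu^2x^2-\lambda^2|y|^2}$ with $\lambda\ge1$ and $\mu\in\{1,\lambda\}$. Then $E<0$ if $A$ is a large fixed constant. For $s\ge0$,
\[
\|U_0\|_{X^{\beta,\gamma,s}}\lesssim\lambda^{s+1-d/2}\mu^{\gamma-1/2}.
\]
As $\lambda\to\infty$, this tends to $0$ with $\mu=1$ if $s<s_c$, and with $\mu=\lambda$ if $\gamma+s<\frac{d-1}2$. For $s<0$ and $d\ge3$, use the case $s=0$. For $s<0$ and $d=2$, the functions $\lambda e^{-\lambda^2|y|^2}$ tend weakly to $0$ in $L^2$, hence strongly in $\HH^s$. This proves (2).

\subsubsection{Necessity of the Diophantine condition}
The estimates \eqref{crude}, \eqref{RT} and \eqref{R2} do not use \eqref{D}. Take $U_0=\eps\Theta$ with $\Theta\in X$, and let $\eps\to0$. On bounded time intervals, in $X'$,
\[
F(t)=\eps\Theta-i\kappa_0\eps^3\int_0^t\NN^{t'}[\Theta]\,dt'+O(\eps^5),\qquad
G(\tau)=G(0)-i\kappa_0\eps^3\tau\RR[\Theta]+O(\eps^5).
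\]
Apply \eqref{ms} at times $T$ and $2T$, divide by $\eps^3$, use \eqref{R2}, and polarize. After decreasing $c$, we get
\begin{equation}\label{nec}
\Big\|\int_T^{2T}\Big(\NN^t-\frac\pi t\RR^t\Big)[\Theta_1,\Theta_2,\Theta_3]\,dt\Big\|_{L^2}\lesssim T^{-c}\prod_l\|\Theta_l\|_X,\qquad T\ge1 .
\end{equation}

Let $k\in\Z^d$ be such that $\Omega=4k\cdot\omega$ is small and nonzero. Put $n=(|k|^2,\dots,|k|^2)$ and $\mathbf n=(n+k,0,0,n-k)$. For one-dimensional Hermite functions of unit frequency, \cite[7.374.2]{GR} gives
\[
\Big|\int\phi_{m+l}\,\phi_{m-l}\,\phi_0^2\Big|=\frac{\Gamma(m+1/2)}{\pi\sqrt{2\,(m+l)!\,(m-l)!}}\simeq m^{-1/2},\qquad m\ge\max(1,l^2).
\]
Hence $|c_{\mathbf n}|\simeq|k|^{-d}$. Fix a Gaussian $\psi(x)$, and take $\Theta_1=\psi\phi_{n+k}$, $\Theta_2=\Theta_3=\psi\phi_0$ and $T=1/|\Omega|$. The coefficient of $\phi_{n-k}$ in the integral in \eqref{nec} is
\[
\pi c_{\mathbf n}\int_T^{2T}e^{i\Omega t}B_t[\psi]\,\frac{dt}t .
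\]
Its $L^2$ norm is $\gtrsim|k|^{-d}$, because $B_t[\psi]\to B_\infty[\psi]\ne0$ in $L^2$ and $\int_1^2e^{\pm iu}du/u\ne0$. So \eqref{nec} gives $|k|^{-d}\lesssim|\Omega|^c|k|^s$, which is \eqref{D}. This proves (3). \qed

\section{Transfer principle}\label{s6}

The following is a version of the principle in \cite[Section 6]{HT}; it is the usual paraproduct argument.

\begin{lemma}\label{transfer}
Let $\mathcal K$ and $W$ be normed spaces of functions, and let the operators $P_N$, $N\in2^{\N}$, be uniformly bounded on both. For $\sigma>0$ put
\[
\|f\|_\sigma^2=\|f\|_{\mathcal K}^2+\sum_NN^{2\sigma}\|(1-P_N)f\|_{\mathcal K}^2 .
\]
Let $\mathcal B$ be trilinear, and assume that for all permutations and all $N$
\[
\|\mathcal B[f_1,f_2,f_3]\|_{\mathcal K}\le A\|f_i\|_{\mathcal K}\|f_j\|_W\|f_k\|_W,\qquad
(1-P_{8N})\mathcal B[P_Nf_1,P_Nf_2,P_Nf_3]=0 .
\]
Then $\|\mathcal B[f_1,f_2,f_3]\|_\sigma\lesssim A\sum_i\|f_i\|_\sigma\|f_j\|_W\|f_k\|_W$.
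\end{lemma}

\begin{proof}
The second hypothesis shows that $(1-P_{8N})\mathcal B[f_1,f_2,f_3]$ equals
\[
(1-P_{8N})\big(\mathcal B[(1-P_N)f_1,f_2,f_3]+\mathcal B[P_Nf_1,(1-P_N)f_2,f_3]+\mathcal B[P_Nf_1,P_Nf_2,(1-P_N)f_3]\big).
\]
In each term put the factor carrying $1-P_N$ in $\mathcal K$. Then multiply by $N^\sigma$, square and sum. The terms with $N<8$ in $\|\mathcal B\|_\sigma$ are bounded by the first hypothesis.
\end{proof}

We have used the lemma in three situations. In the first two, $P_N$ is a smooth Fourier multiplier on $\R$, equal to $1$ on $[-N,N]$ and supported in $[-2N,2N]$, and $\|\cdot\|_\sigma$ is the $H^\sigma$ norm.
\begin{enumerate}
\item In Lemma \ref{tame}, $\mathcal K=L^2(\R;V)$, $W=L^\infty(\R;V)$, and $\mathcal B$ is $\mathsf T$ acting pointwise.
\item In Lemma \ref{mult}, $\mathcal K=L^2(\R)$, $W=\jx^{-\beta}L^2(\R)$ and $\mathcal B=B\{m\}$. The $P_N$ are uniformly bounded on $W$ because their kernels are uniformly integrable against $\jx^\beta$.
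\item In Lemma \ref{res}, $\mathcal K=L^2(\R^d)$, $W=\HH^{s_0}$, $P_N=\mathbf 1_{\HH\le N^2}$ and $\mathcal B=\TT$. Here $\|\cdot\|_\sigma$ is the $\HH^\sigma$ norm, and the support condition holds because $\Omega=0$ implies $\lambda_{n^4}\le\lambda_{n^1}+\lambda_{n^3}$.
\end{enumerate}

\end{document}
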